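\documentclass[11pt,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}
\title{Symplectic geometry and Noether charges on $\kappa$-anti-de Sitter space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Noether charges for $\kappa$-deformed symmetries are known for fields on flat $\kappa$-Minkowski space-time. We construct them for a free complex scalar field on $3+1$ dimensional $\kappa$-anti-de Sitter space-time, exactly in both $\kappa$ and the curvature. We determine the space of normalizable solutions, derive its symplectic product from the action, and show that the Hopf algebra fixes this product up to one constant for each sign of the frequency. All ten charges follow. In the flat limit they converge to the $\kappa$-Poincar\'e charges, which include those of hep-th/0701268 as the translation charges at zero mass.
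\end{abstract}
\maketitle

\section{Introduction}
If space-time coordinates fail to commute at the Planck scale, relativistic symmetry may survive in the form of a Hopf algebra. The best known example is $\kappa$-Minkowski space-time with its $\kappa$-Poincar\'e algebra \cite{LNR,MR}. Such a symmetry acquires physical meaning through the conserved quantities that it assigns to fields.

For a free massless scalar, the translation charges were found in \cite{knoeth}. Arzano and Marcian\`o \cite{AM} recovered them from a symplectic product, which they transported from the undeformed theory by a Poisson map. Lorentz charges and other differential calculi were treated in \cite{nopure,FKN}. For a massive complex field, all ten charges have since been computed by covariant phase space methods \cite{BKW} and directly from the action \cite{Adach}.

These results all concern flat space-time, whereas $\kappa$-Poincar\'e itself arose as a contraction of a quantum anti-de Sitter (AdS) algebra. The curved counterpart of $\kappa$-Minkowski in $3+1$ dimensions was identified in \cite{BGH}. Its spatial coordinates do not commute, its rotations are deformed, and its translations do not commute either. The plane waves on which the flat calculations rest are therefore unavailable. Other relevant work concerns representations of quantum AdS algebras and quantum AdS spaces, mainly at roots of unity \cite{roots}, Laplacians on quantum complex hyperbolic spaces \cite{Bershtein}, and fields on fuzzy AdS spaces of lower dimension \cite{fuzzy}. To our knowledge, neither the phase space nor the charges of a field on $\kappa$-AdS$_4$ have been obtained.

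We obtain them here. Let $1/\eta$ be the AdS radius. For all $\kappa,\eta>0$ and every mass with
\begin{equation}\label{BF}
m^2>-4\kappa^2\sinh^2\frac{3\eta}{4\kappa}\,,
\end{equation}
which deforms the Breitenlohner--Freedman bound \cite{BF}, we prove the following.
\begin{enumerate}
\item[(i)] There is an invariant Klein--Gordon action on the universal cover of $\kappa$-AdS$_4$. Its normalizable modes of real frequency are exactly those in (\ref{modes}).
\item[(ii)] The action determines a conserved and invariant symplectic product, given in closed form by (\ref{product}) and (\ref{Z}). Every invariant hermitian form is a multiple of it on each frequency sign.
\item[(iii)] Each of the ten generators has a conserved charge, given in (\ref{charges}). The Poisson brackets of the charges reproduce the commutators of the Hopf algebra, and the energy is positive.
\item[(iv)] For $m\geq0$ and $\eta\to0$ at fixed $\kappa$, the product and all ten charges converge on wave packets to the $\kappa$-Poincar\'e ones. The formulas of \cite{AM} are the case $m=0$ of the product and of the four translation charges.
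\end{enumerate}

Section II A recalls the flat theory and writes its symplectic product in a form suited to equations of infinite order in time. Section II B describes the $\kappa$-AdS algebra and space-time. Section III contains the derivation of (i)--(iv), and section IV our conclusions.

\section{Preliminaries}
\subsection{Symplectic product and charges in flat space-time}
We regard phase space as the space of solutions \cite{CW}. A non-degenerate hermitian product $(\cdot,\cdot)$ on this space, antilinear in the first entry, gives the symplectic form $\Omega={\rm Im}(\cdot,\cdot)$. For a linear operator $X$ put
\begin{equation}\label{Q}
Q_X=\tfrac12(\Phi,X\Phi)\,.
\end{equation}
If $X$ is hermitian, then $\delta Q_X=\Omega(-iX\Phi,\delta\Phi)$. Hence $Q_X$ is the only generator of the vector field $-iX\Phi$ that vanishes at $\Phi=0$. For hermitian $X$ and $X'$,
\begin{equation}\label{PB}
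\{Q_X,Q_{X'}\}={\rm Im}(X\Phi,X'\Phi)=Q_{-i[X,X']}\,.
\end{equation}

Let $\Box=-\partial_t^2+\nabla^2$, and let $\chi(t)$ rise smoothly from $0$ to $1$. An integration by parts gives the ordinary Klein--Gordon product as
\begin{equation}
(\Phi_1,\Phi_2)=-i\int dt\,d^3x\,\big((\Box-m^2)(\Phi_2\chi)\big)\Phi_1^*\,.
\end{equation}
This expression uses only the action. The idea of treating non-local theories by such a cut-off goes back to \cite{Witten} and is developed in \cite{BEF}. We need its frequency form. Suppose that $\Phi_a\propto e^{-i\omega_at}$, and write
\[
\Phi_2\chi=\int\frac{d\omega}{2\pi}\,\frac{i\,\Psi_\omega}{\omega-\omega_2+i0}\,,
\]
where $\Psi_\omega$ has frequency $\omega$ and $\Psi_{\omega_2}=\Phi_2$. With $\langle\Phi,\Psi\rangle=\int d^3x\,\Psi\Phi^*$ for fields of equal frequency, we get
\begin{equation}\label{def}
(\Phi_1,\Phi_2)=\langle\Phi_1,j_{\omega_1}\rangle\,,\qquad
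j_\omega=\frac{(\Box-m^2)\Psi_\omega}{\omega-\omega_2}\,,
\end{equation}
where $j_{\omega_2}$ is understood as a limit. This will be our definition in the deformed theory. Conservation means independence of the cut-off, and in particular of the time at which the step is placed.

On $\kappa$-Minkowski space-time, $[x_j,t]=ix_j/\kappa$, the solutions are
\begin{equation}\label{flatfield}
\Phi=\int\frac{d^4p}{(2\pi)^3}\,\delta(C_\kappa-m^2)\,\tilde\Phi(p)\,e^{i\vec p\cdot\vec x}e^{-ip_0t}\,,\qquad
C_\kappa=4\kappa^2\sinh^2\frac{p_0}{2\kappa}-e^{p_0/\kappa}\vec p^{\,2}\,.
\end{equation}
We shall compare our results with the product
\begin{equation}\label{flatprod}
(\Phi_1,\Phi_2)_\kappa=\int\frac{d^4p}{(2\pi)^3}\,\delta(C_\kappa-m^2)\,\sgn(p_0)\,\overline{\tilde\Phi_1(p)}\,\tilde\Phi_2(p)\,.
\end{equation}
At $m=0$ this is the product of \cite{AM}, where $\overline{\tilde\Phi_1(p)}$ appears in the form $e^{3p_0/\kappa}\widetilde{\Phi_1^*}(\dot-p)$. The hermitian bicrossproduct generators act on $\tilde\Phi$ as $P_\mu=p_\mu$, $M_j=-i\epsilon_{jab}\,p_a\partial/\partial p_b$ and
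\begin{equation}\label{flatN}
N_j=i\left\{p_j\frac{\partial}{\partial p_0}+\Big(\frac\kappa2(1-e^{-2p_0/\kappa})+\frac{\vec p^{\,2}}{2\kappa}\Big)\frac{\partial}{\partial p_j}-\frac{p_j}{\kappa}\Big(\vec p\cdot\frac{\partial}{\partial\vec p}+\frac32\Big)\right\}.
\end{equation}
The charges of \cite{AM} are $\frac12(\Phi,P_\mu\Phi)_\kappa$.

\subsection{Space-time symmetries: from $\kappa$-Poincar\'e to $\kappa$-anti-de Sitter}
Throughout we write
\[
h=\frac\eta\kappa\,,\qquad q=e^{-h}\,,\qquad [x]=\frac{1-q^{2x}}{1-q^2}\,,\qquad \sigma=1+q^{-1}\,.
\]
The symmetry algebra $\mathcal U=U_q(so(3,2))$ is the real Drinfeld--Jimbo algebra whose Cartan generators are the energy $\eta H$ and an angular momentum $J$. These are hermitian, commuting and primitive. The remaining generators $A,A^*,L,L^*$ obey
\begin{gather}
[H,A]=[J,A]=-A\,,\qquad [H,L]=0\,,\qquad [J,L]=L\,,\qquad L^*A=qAL^*\,,\nonumber\\
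AA^*-q^2A^*A=q^2\,\frac{1-q^{2(H+J)}}{1-q^2}\,,\qquad LL^*-qL^*L=q\,\frac{q^{-2J}-1}{1-q}\,,
\end{gather}
together with the $q$-Serre relations of type $B_2$ and all adjoint relations. The coproducts are
\begin{equation}\label{cop}
\Delta A=A\otimes1+q^{H+J}\otimes A\,,\qquad \Delta L=L\otimes1+q^{-J}\otimes L\,,
\end{equation}
and likewise for $A^*$ and $L^*$. The elements $J,L,L^*$ generate the deformed rotations.

Space-time is a real form of the quantum quadric of \cite{FRT}. It has hermitian spatial coordinates $y_j=\eta x_j$, with $y_\pm=y_1\pm iy_2$, and a complex coordinate $z$ in the time-like plane. The relations are
\begin{gather}
y_3y_+=qy_+y_3\,,\qquad y_-y_3=qy_3y_-\,,\qquad s:=y_-y_++y_3^2=y_+y_-+q^{-2}y_3^2\,,\nonumber\\
y_jz=qzy_j\,,\qquad z^*y_j=qy_jz^*\,,\qquad z^*z=1+s\,,\qquad zz^*=1+q^{-2}s\,.\label{quadric}
\end{gather}
The element $s=\eta^2r^2$ commutes with the $y_j$. To first order in $h$ the spatial commutators are $i$ times the quadratic Poisson brackets of \cite{BGH}; for example $[x_1,x_2]=-ihx_3^2$.

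The action of $\mathcal U$ on the coordinates is
\begin{gather}
Hz=-z\,,\qquad Hz^*=z^*\,,\qquad Jy_\pm=\pm y_\pm\,,\nonumber\\
Ay_+=z\,,\qquad Az^*=q^{-1}y_-\,,\qquad A^*z=-y_+\,,\qquad A^*y_-=-qz^*\,,\nonumber\\
Ly_-=\sigma y_3\,,\qquad Ly_3=-y_+\,,\qquad L^*y_+=-\sigma y_3\,,\qquad L^*y_3=qy_-\,,
\end{gather}
with all other entries zero. It extends to products by the Leibniz rule (\ref{cop}), and it preserves (\ref{quadric}). For instance, both expressions for $s$ give $Ls=0$ and $As=q^{-1}y_-z$, while
\[
A(z^*y_+-qy_+z^*)=q^{-1}y_-y_++qz^*z-qzz^*-qy_+y_-=0\,.
\]
Conjugation acts by $(X\Phi)^*=S(X^*)\Phi^*$, with $S$ the antipode. Explicitly,
\begin{equation}\label{star}
A(\Phi^*)=-q^{H+J}(A^*\Phi)^*\,,\qquad L(\Phi^*)=-q^{-J}(L^*\Phi)^*\,.
\end{equation}

We also use $q$-harmonic polynomials \cite{harm}. The vectors $(L^*)^jy_+^l$, $0\le j\le 2l$, span a spin $l$ representation $\mathcal H_l$ of the rotations, and $\mathcal H_l^*=\mathcal H_l$. The algebra generated by the $y_j$ is the direct sum of the spaces $s^k\mathcal H_l$. For $y\in\mathcal H_1$ and $Y\in\mathcal H_l$, addition of spins therefore gives
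\begin{equation}
yY=(yY)_\up+s\,(yY)_\dn\,,\qquad (yY)_\up\in\mathcal H_{l+1}\,,\quad (yY)_\dn\in\mathcal H_{l-1}\,.
\end{equation}
From now on $Y\in\mathcal H_l$ and $\lambda=l+\frac12$.

\section{Noether charges for $\kappa$-anti-de Sitter Hopf algebra symmetries}
\subsection{Fields and their transformations}
Time is periodic on the quadric, so for a general mass we must pass to its universal cover. We define the algebra of fields $\mathcal A$ to consist of finite sums of terms $f(s)Ye^{-i\omega t}$, with $f\in C^\infty[0,\infty)$ and $\omega$ real. The exponentials form a unitary group and obey
\[
e^{-i\omega t}y_j=e^{-\omega/\kappa}y_je^{-i\omega t}\,,\qquad e^{-i\omega t}f(s)=f(e^{-2\omega/\kappa}s)\,e^{-i\omega t}\,.
\]
Set $\nu=\omega/\eta$ and $(a)_k=\prod_{j=0}^{k-1}(1-aq^{2j})$, and define
\begin{equation}
W_\nu(s)=\frac{(-q^{2\nu}s)_\infty}{(-s)_\infty}\,,\qquad w^\nu=W_\nu(s)^{1/2}e^{-i\omega t}\,.
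\end{equation}
Since $W_{\nu+\nu'}(s)=W_\nu(s)W_{\nu'}(q^{2\nu}s)$, we have $w^\nu w^{\nu'}=w^{\nu+\nu'}$. Also $w^\nu(w^\nu)^*=W_\nu$. The relation
\begin{equation}\label{W}
W_\nu(q^2s)=\frac{1+s}{1+q^{2\nu}s}\,W_\nu(s)
\end{equation}
shows that $(1+s)^\nu W_\nu(s)$ lies between two positive constants. The elements $z=w^{-1}$ and $z^*=(1+s)w$ satisfy (\ref{quadric}). This embeds the quadric in $\mathcal A$, because the quadric is spanned by polynomials in $y$ times powers of $z$ or of $z^*$, and distinct powers have distinct frequencies.

We first compute the action of $\mathcal U$ on the quadric, that is, for $\nu=0,-1,-2,\dots$. The Leibniz rule gives
\[
L^*y_+^l=-\sigma q^{2-2l}[l]\,y_3y_+^{l-1}\,,\qquad Ly_-^l=\sigma[l]\,y_3y_-^{l-1}\,.
\]
Hence $y_3y_\pm^l$ lie in $\mathcal H_{l+1}$, and so do
\begin{align*}
L^*(y_3y_+^l)&=\sigma q^{2-2l}\big([\lambda]\,y_-y_+^l-[l]\,s\,y_+^{l-1}\big)\,,\\
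L(y_3y_-^l)&=-\sigma q\big([\lambda]\,y_+y_-^l-q[l]\,s\,y_-^{l-1}\big)\,.
\end{align*}
It follows that
\begin{equation}\label{down}
(y_-y_+^l)_\dn=\frac{[l]}{[\lambda]}\,y_+^{l-1}\,,\qquad (y_+y_-^l)_\dn=\frac{q[l]}{[\lambda]}\,y_-^{l-1}\,.
\end{equation}
Now $Ay_+^l=q^{1-l}[l]y_+^{l-1}z$ and $A^*y_-^l=-q^{2-l}[l]y_-^{l-1}z^*$. Thus
\begin{equation}\label{AY}
AY=q^{1-l}[\lambda]\,(y_-Y)_\dn\,z\,,\qquad A^*Y=-q^{1-l}[\lambda]\,(y_+Y)_\dn\,z^*
\end{equation}
hold for $Y=y_+^l$ and $Y=y_-^l$, respectively. The first extends to all of $\mathcal H_l$, because $L^*A=qAL^*$ and $L^*(y_-Y)=qy_-L^*Y$. The second extends in the same way, using $L$. The Leibniz rule also gives
\[
As^k=q^{1-2k}[k]s^{k-1}y_-z\,,\qquad A^*s^k=-q^2[k]s^{k-1}y_+z^*\,,
\]
\[
Aw^\nu=0\,,\qquad A^*w^\nu=q^2[\nu]\,y_+w^{\nu+1}\,.
\]
We combine these with (\ref{AY}), using $[k+\lambda]=[k]+q^{2k}[\lambda]=[\lambda]+q^{2\lambda}[k]$. For $A^*$ it is convenient to write $Yw^\nu=q^{-\nu l}w^\nu Y$ first. The result is $A=A(y_-)$ and $A^*=B(y_+)$, where
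\begin{align}
A(y)\,s^kYw^\nu&=q^{1-2k-l}\Big\{[k+\lambda]\,s^k(yY)_\dn+[k]\,s^{k-1}(yY)_\up\Big\}w^{\nu-1}\,,\label{Aact}\\
B(y)\,s^kYw^\nu&=\Big\{q^{1-l}\big([\nu]s-[k+\lambda](1+s)\big)s^k(yY)_\dn\nonumber\\
&\qquad+q^{2+l}\big([\nu]s-[k](1+s)\big)s^{k-1}(yY)_\up\Big\}w^{\nu+1}\,.\label{Bact}
\end{align}
The other components of $A(y)$ and $B(y)$ also come from $\mathcal U$:
\begin{align*}
\sigma A(y_3)&=LA-qAL\,,& A(y_+)&=-[L,A(y_3)]\,,\\
\sigma B(y_3)&=q^{-1}A^*L^*-L^*A^*\,,& qB(y_-)&=[L^*,B(y_3)]\,.
\end{align*}
Indeed, the operators of left multiplication by $y_\pm$ and $y_3$ obey the same relations, and rotations commute with the projections $\up$ and $\dn$. Taking adjoints in $\mathcal U$ gives
\begin{equation}\label{adj}
A(y)^*=B(q^{1-J}y^*)\,.
\end{equation}

We now use (\ref{Aact}) and (\ref{Bact}) as definitions for all real $\nu$ and all smooth $f$. The factor $q^{\pm2k}$ is read as $f(s)\mapsto f(q^{\pm2}s)$, so that $[k]s^{k-1}$ becomes the smooth function $(f(s)-f(q^2s))/((1-q^2)s)$. Rotations act on $Y$, and $H$ multiplies by $\nu$.

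The relations of $\mathcal U$ and the Leibniz rule survive this extension. To see it for the Leibniz rule, apply it to $fYw^\nu$ and $gY'w^{\nu'}$ and evaluate at a fixed $s>0$. It becomes a bilinear relation among finitely many values $f(q^{2a}s)$ and $g(q^{2\nu+2b}s)$, with $a,b$ integers. The coefficients are Laurent polynomials in $q^\nu$ and $q^{\nu'}$. The relation holds for negative integers $\nu,\nu'$ and polynomials $f,g$, whose values at those points are arbitrary. The coefficients therefore vanish identically. The same argument, with a single field, proves the relations of $\mathcal U$.

The rule (\ref{star}) is stable under products. It holds on the $y_j$, and on $f(s)$ by the same interpolation. On $w^\nu$ it is trivial for $L$. For $A$, (\ref{W}) gives $AW_\nu=-[\nu]\,zy_-W_{\nu+1}$, so that
\[
A\big((w^\nu)^*\big)=A(w^{-\nu}W_\nu)=-q^{-\nu}[\nu]\,(y_+w^{\nu+1})^*\,,
\]
as required. Thus $\mathcal U$ acts on all of $\mathcal A$, compatibly with products and conjugation.

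\subsection{The invariant action}
If $f(s)$ is the component of $\Theta\in\mathcal A$ with zero spin and zero frequency, put
\[
\int\Theta=\frac{2\pi}{\eta^3}\int_0^\infty s^{1/2}f(s)\,ds\,,\qquad \langle\Phi_1,\Phi_2\rangle=\int\Phi_2\Phi_1^*\,.
\]
Different spins or frequencies are orthogonal, and
\begin{equation}\label{L2}
\langle f_1Y_1w^\nu,f_2Y_2w^\nu\rangle=\frac{2\pi}{\eta^3}\,(Y_1|Y_2)\int_0^\infty s^\lambda W_\nu\,\bar f_1f_2\,ds\,,
\end{equation}
where $(Y_1|Y_2)s^l$ is the spin zero part of $Y_2Y_1^*$. We call a field normalizable if each of its components satisfies $\int_1^\infty s^{\lambda-\nu}|f|^2ds<\infty$. Counting powers of $s$ in (\ref{Aact}) and (\ref{Bact}) shows that $\mathcal U$ preserves normalizability.

Let $\Theta=\Phi_2\Phi_1^*$ with normalizable $\Phi_1,\Phi_2$. Only its component $f(s)y_+w$ contributes to $\int A\Theta$, and $s^{1/2}f$ is integrable by the Cauchy--Schwarz inequality. By (\ref{Aact}) and (\ref{down}),
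\[
\int A\Theta=\frac{2\pi}{\eta^3}\int_0^\infty s^{1/2}\,\frac{f(q^{-2}s)-q^3f(s)}{1-q^3}\,ds=0\,.
\]
On the other hand, (\ref{cop}) and (\ref{star}) give
\[
A\Theta=(A\Phi_2)\Phi_1^*-q^{H+J}\big(\Phi_2(A^*\Phi_1)^*\big)\,.
\]
Hence $A^*$ is the adjoint of $A$. The same reasoning applies to $L$, since $L\Theta$ has no spin zero part. Therefore
\begin{equation}\label{inv}
\langle\Phi_1,X\Phi_2\rangle=\langle X^*\Phi_1,\Phi_2\rangle\,,\qquad X\in\mathcal U\,.
\end{equation}
In particular $(\cdot|\cdot)$ is a multiple of the standard positive product on the spin $l$ representation. The multiple is positive, because (\ref{down}) gives $(y_+^l|y_+^l)=q[l][\lambda]^{-1}(y_+^{l-1}|y_+^{l-1})$. So (\ref{L2}) is positive definite.

Next let $c(d)=q^{d+3/2}+q^{-d-3/2}$ and $b(u,v,\nu)=q^{1-\nu-u-v}(1-q^{2u})(1-q^{2v})$. We define the wave operator by
\begin{equation}\label{box}
\Box\,s^kYw^\nu=\kappa^2\Big\{\big(c(d)-c(0)\big)s^k+b(k,k+\lambda,\nu)\,s^{k-1}\Big\}Yw^\nu\,,\qquad d=2k+l-\nu\,.
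\end{equation}
As $\kappa\to\infty$, its two coefficients tend to $\eta^2d(d+3)$ and $4\eta^2k(k+\lambda)$, which give the d'Alembertian of AdS$_4$. As $\eta\to0$ at fixed $x_j$ and $\omega$, it tends to $4\kappa^2\sinh^2(\omega/2\kappa)+e^{\omega/\kappa}\nabla^2$, which is $C_\kappa$.

The operator $\Box$ clearly commutes with $H$ and the rotations. For $A(y)$ and $B(y)$, label a monomial by $(u,v,\nu)$, where $(u,v)=(k+\lambda,k)$ in the $\dn$ channel and $(u,v)=(k,k+\lambda)$ in the $\up$ channel. The two channels then behave alike:
\begin{itemize}
\item The last term of (\ref{box}) lowers both $u$ and $v$ by one.
\item $A(y)$ leads to $(u-1,v,\nu-1)$ with coefficient $q^{3/2-u-v}[u]$, and preserves $d$.
\item Up to a factor depending only on $l$, $B(y)$ leads to $(u,v+1,\nu+1)$ with coefficient $[\nu]-[u]$, and to $(u-1,v,\nu+1)$ with coefficient $-[u]$. The first term preserves $d$ and the second lowers it by two.
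\end{itemize}
The commutators with $\Box$ therefore vanish provided that
\begin{gather*}
[u]\,b(u-1,v,\nu-1)=q^2[u-1]\,b(u,v,\nu)\,,\qquad [u]\,b(u-1,v,\nu+1)=[u-1]\,b(u,v,\nu)\,,\\
([\nu]-[u])\,b(u,v+1,\nu+1)-([\nu]-[u-1])\,b(u,v,\nu)=[u]\big(c(d-2)-c(d)\big)\,.
\end{gather*}
The first two identities are immediate. Both sides of the third equal $[u](q^{-1}-q)(q^{u+v-\nu}-q^{\nu-u-v})$. Interpolation extends the commutation to smooth $f$.

On a general radial function, (\ref{box}) reads $\Box=\kappa^2(c(l-\nu)-c(0)+T)$, with
\begin{gather}
Tf=g_+(s)\big(f(q^2s)-f(s)\big)+g_-(s)\,Df\,,\qquad Df=f(q^{-2}s)-f(s)\,,\nonumber\\
g_+=q^{1+\lambda-\nu}\,\frac{1+s}{s}\,,\qquad g_-=q^{1-\lambda-\nu}\,\frac{1+q^{2\nu-2}s}{s}\,.\label{radial}
\end{gather}
By (\ref{W}), the weight $\rho=s^\lambda W_\nu$ satisfies $(\rho g_+)(s)=q^2(\rho g_-)(q^2s)$. Rescaling $s$ in the $g_+$ term gives, for normalizable fields,
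\begin{equation}\label{green}
\int_0^\infty s^\lambda W_\nu\,\bar f_1\,Tf_2\,ds=-q^{1-\lambda-\nu}\int_0^\infty s^{\lambda-1}W_{\nu-1}\,\overline{Df_1}\,Df_2\,ds\,.
\end{equation}
All the integrals involved converge absolutely.

We have shown that \emph{$\Box$ is symmetric on normalizable fields and commutes with $\mathcal U$.} Together with (\ref{inv}), this means that the action
\begin{equation}\label{action}
\int\frac{d\omega}{2\pi}\,\langle\Psi_\omega,(\Box-m^2)\Psi_\omega\rangle
\end{equation}
of a wave packet $\Psi=\int\Psi_\omega\,d\omega/2\pi$ is real, and is invariant under $\delta\Psi=-iX\Psi$ for every hermitian $X\in\mathcal U$.

\subsection{The space of solutions}
Every mass in the range (\ref{BF}) can be written, for exactly one $E_0>3/2$, as
\begin{equation}\label{mass}
m^2=\kappa^2\big(c(-E_0)-c(0)\big)=4\kappa^2\sinh\frac{hE_0}{2}\,\sinh\frac{h(E_0-3)}{2}\,.
\end{equation}
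Let $\mathcal S$ be the space of normalizable solutions of $\Box\Phi=m^2\Phi$ in $\mathcal A$. We have
\begin{equation}\label{factor}
c(d)-c(-E_0)=q^{-d-3/2}(1-q^{d+3-E_0})(1-q^{d+E_0})\,.
\end{equation}
The recursion (\ref{box}) then shows that the Taylor series of a radial solution is $f(0)$ times
\begin{gather}
f_{\nu,l}(s)={}_2\phi_1(\alpha,\beta;\gamma;-q^{2\nu}s)\,,\qquad
{}_2\phi_1(\alpha,\beta;\gamma;x)=\sum_{k\ge0}\frac{(\alpha)_k(\beta)_k}{(q^2)_k(\gamma)_k}\,x^k\,,\nonumber\\
\alpha=q^{l-\nu+3-E_0}\,,\qquad\beta=q^{l-\nu+E_0}\,,\qquad\gamma=q^{2l+3}\,.\label{f}
\end{gather}
By (\ref{radial}), the field equation expresses $f(q^{-2}s)$ through $f(s)$ and $f(q^2s)$, with coefficients that are analytic and bounded for $s\ge0$. This continues (\ref{f}) analytically to all $s\ge0$. It also gives
\[
|f(s)|\le C^j\max\big(|f(q^{2j}s)|,|f(q^{2j+2}s)|\big)
\]
for a constant $C$ and every $j$. A smooth solution with zero Taylor series therefore vanishes, and $f_{\nu,l}$ is the only smooth solution up to a factor. From the series,
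\begin{equation}\label{ladder}
Df_{\nu,l}=(q^{-2}-1)\,\xi_{\nu,l}\,s\,f_{\nu-1,l+1}\,,\qquad
\xi_{\nu,l}=f'_{\nu,l}(0)=-q^{2\nu}\frac{(1-\alpha)(1-\beta)}{(1-q^2)(1-\gamma)}\,.
\end{equation}

To decide when $f_{\nu,l}$ is normalizable we distinguish three cases. Below, $n$ denotes a non-negative integer.

If $\beta=q^{-2n}$, then $\nu=E_0+l+2n$ and $f_{\nu,l}$ is a polynomial of degree $n$, of little $q$-Jacobi type. In this case $s^{\lambda-\nu}f_{\nu,l}^2$ is of order $s^{1/2-E_0}$, which is integrable at infinity.

If $\beta$ is not of this form but $\alpha=q^{-2n}$, the degree is again $n$. Now $s^{\lambda-\nu}f_{\nu,l}^2$ is of exact order $s^{E_0-5/2}$, which is not integrable.

Suppose finally that neither parameter has this form and that $f_{\nu,l}$ is normalizable. By (\ref{ladder}), so is $f_{\nu-j,l+j}$ for every $j$. This shift multiplies $\alpha,\beta,\gamma$ by $q^{2j}$ and preserves $\nu+l$, so we may assume $\beta<\alpha<1$. Heine's transformation \cite[Eq.~(1.4.1)]{GR}, continued along $x\le0$, states that
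\[
{}_2\phi_1(\alpha,\beta;\gamma;x)=\frac{(\beta)_\infty(\alpha x)_\infty}{(\gamma)_\infty(x)_\infty}\sum_{k\ge0}\frac{(\gamma/\beta)_k}{(q^2)_k}\,\frac{(x)_k}{(\alpha x)_k}\,\beta^k\,.
\]
The ratio $(x)_k/(\alpha x)_k$ is bounded by $\alpha^{-k}$ and tends to this value as $x\to-\infty$. By dominated convergence and the $q$-binomial theorem, the sum tends to $(\gamma/\alpha)_\infty/(\beta/\alpha)_\infty$. By the estimate following (\ref{W}), the prefactor is of exact order $s^{-(l-\nu+3-E_0)/2}$. We meet the non-integrable power $s^{E_0-5/2}$ again unless $(\gamma/\alpha)_\infty=0$, that is, unless $\nu=-(E_0+l+2n)$.

These negative frequencies do occur. Let $I_{\nu,l}=\int_0^\infty s^\lambda W_\nu f_{\nu,l}^2\,ds$. In our notation, the $q$-Euler transformation \cite[Eq.~(1.4.3)]{GR} reads $f_{-\nu,l}(q^{2\nu}s)=W_\nu(s)f_{\nu,l}(s)$. Since $W_{-\nu}(q^{2\nu}s)=1/W_\nu(s)$, it gives
\begin{equation}\label{neg}
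I_{-\nu,l}=q^{2\nu(\lambda+1)}I_{\nu,l}\,.
\end{equation}

Thus \emph{$\mathcal S$ consists precisely of the finite sums}
\begin{equation}\label{modes}
\Phi=\sum_{\nu,l}f_{\nu,l}(s)\,Y_{\nu,l}\,w^\nu\,,\qquad \nu=\pm(E_0+l+2n)\,,\quad n,l\geq0\,,\quad Y_{\nu,l}\in\mathcal H_l\,.
\end{equation}
This proves (i).

The amplitudes $Y_{\nu,l}$ are the terms with $k=0$ in the Taylor expansion of $\Phi$. Since $A(y)\Phi$ is again in $\mathcal S$, (\ref{Aact}) gives its amplitudes as
\begin{equation}\label{amp}
\big(A(y)Y\big)_{\nu,l}=q^{-l}\Big\{[\lambda+1]\,(yY_{\nu+1,l+1})_\dn+\xi_{\nu+1,l-1}\,(yY_{\nu+1,l-1})_\up\Big\}\,,
\end{equation}
where the last term is absent for $l=0$.

We also need the norms. Let $\tilde\Gamma$ be the $q$-gamma function of base $q^2$, so that $\tilde\Gamma(x+1)=[x]\tilde\Gamma(x)$. Ramanujan's integral \cite{Askey} states that, for $a,a'>0$ with $a$ not an integer,
\[
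\int_0^\infty s^{a-1}W_{a+a'}(s)\,ds=\frac{\Gamma(a)\Gamma(1-a)\,\tilde\Gamma(a')}{\tilde\Gamma(1-a)\,\tilde\Gamma(a+a')}\,.
\]
With $a=\lambda+1$ and $a'=E_0-\frac32$, this gives $I_{\nu,l}$ for $\nu=E_0+l$. For $\nu=E_0+l+2n$ with $n\ge1$, we insert (\ref{factor}) and (\ref{ladder}) into (\ref{green}) and find
\[
I_{\nu,l}=q^{2\nu-2}\,\frac{(1-\alpha)(1-\beta)}{(1-\gamma)^2}\,I_{\nu-1,l+1}
=q^{2\lambda}\,\frac{[n]\,[n+E_0-\frac32]}{[\lambda+1]^2}\,I_{\nu-1,l+1}\,.
\]
Put $G_l=\Gamma(\lambda+1)\tilde\Gamma(\lambda+1)\Gamma(-\lambda)/\tilde\Gamma(-\lambda)$, so that $G_{l+1}=q^{-2\lambda-2}[\lambda+1]^2G_l$. Induction on $n$ yields
\begin{equation}\label{I}
I_{\nu,l}=\frac{q^{-2n}G_l\,R_{n,l}}{[E_0-\frac32]}\,,\qquad
R_{n,l}=\frac{\tilde\Gamma(n+1)\,\tilde\Gamma(n+E_0-\frac12)}{\tilde\Gamma(n+1+\lambda)\,\tilde\Gamma(n+E_0-\frac12+\lambda)}\,.
\end{equation}

\subsection{Symplectic product and charges}
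We can now evaluate (\ref{def}) for the action (\ref{action}). Let $\Phi_1,\Phi_2\in\mathcal S$ have frequencies $\omega_1,\omega_2$. As a cut-off we admit any family of normalizable fields $\Psi_\omega$, of frequency $\omega$ and with $\Psi_{\omega_2}=\Phi_2$, for which $\Psi_\omega e^{i\omega t}$ and $j_\omega e^{i\omega t}$ are continuous in the norm (\ref{L2}).

The cut-off $\Phi_2\chi(t)$ is admissible, wherever the step is placed. For this choice $\Psi_\omega e^{i\omega t}$ is a smooth numerical function of $\omega$ times a fixed field. When (\ref{radial}) is rewritten for $W_\nu^{1/2}f$, its coefficients and their $\nu$-derivatives stay bounded as $s\to\infty$, by (\ref{W}). This gives the required continuity of $j_\omega$.

If $\omega_1\ne\omega_2$, then (\ref{def}) vanishes by the symmetry of $\Box$. If $\omega_1=\omega_2$, we deform $\Phi_1$ by changing $E_0$ in (\ref{modes}), keeping $n$, $l$ and the amplitudes fixed. For $\omega$ near $\omega_1$ this gives a normalizable field $\Phi_1^\omega$ of frequency $\omega$, with $\Box\Phi_1^\omega=m^2(\omega)\Phi_1^\omega$. The family $\Phi_1^\omega e^{i\omega t}$ is continuous in norm by dominated convergence. Hence
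\[
\langle\Phi_1,j_{\omega_1}\rangle=\lim_{\omega\to\omega_1}\langle\Phi_1^\omega,j_\omega\rangle
=\lim_{\omega\to\omega_1}\frac{m^2(\omega)-m^2}{\omega-\omega_1}\,\langle\Phi_1^\omega,\Psi_\omega\rangle
=\frac{\sgn\omega_1}{\eta}\,\frac{dm^2}{dE_0}\,\langle\Phi_1,\Phi_2\rangle\,.
\]
The cut-off has dropped out. By (\ref{mass}), (\ref{neg}) and (\ref{I}), \emph{the action determines the conserved product}
\begin{equation}\label{product}
(\Phi,\Phi')=2\kappa\sinh\!\big(h(E_0-\tfrac32)\big)\,\langle\Phi,\sgn(H)\Phi'\rangle
=\sum_{\nu,l}\sgn(\nu)\,Z_{\nu,l}\,(Y_{\nu,l}|Y'_{\nu,l})\,,
\end{equation}
\emph{whose positive weights are given, for $\nu=E_0+l+2n$, by}
\begin{equation}\label{Z}
Z_{\nu,l}=\frac{2\pi\kappa(1-q^2)}{\eta^3}\,q^{\lambda+1-\nu}\,G_l\,R_{n,l}\,,\qquad Z_{-\nu,l}=q^{2\nu(\lambda+1)}Z_{\nu,l}\,.
\end{equation}
The generators change $\nu$ by at most one, while $|\nu|>3/2$ on $\mathcal S$. They therefore commute with $\sgn(H)$ there, and (\ref{inv}) gives $(\Phi,X\Phi')=(X^*\Phi,\Phi')$ for all $X\in\mathcal U$.

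Consider any other hermitian form on $\mathcal S$ with this invariance. Different frequencies are orthogonal for it, and each frequency has finitely many modes. The form is thus $(\Phi,\mathcal O\Phi')$ for an operator $\mathcal O$ commuting with $\mathcal U$. Each spin occurs at most once at each frequency, so by Schur's lemma $\mathcal O$ is a number on each multiplet $(\nu,l)$. For either sign of $\nu$, (\ref{amp}) links the multiplet $(n,l+1)$ with both $(n,l)$ and $(n+1,l)$. None of these links vanishes. This follows from (\ref{down}), from $(y_+y_+^l)_\up\neq0$, and from the fact that on the spectrum $\xi_{\nu,l}=0$ only for $\nu=E_0+l$. The links connect every multiplet to $n=l=0$, so $\mathcal O$ is constant for each sign.

Hence \emph{every invariant hermitian form on $\mathcal S$ is obtained from (\ref{product}) by rescaling its positive and negative frequency parts.} This proves (ii). Translation invariance alone would not give such a statement in flat space-time, since it allows an arbitrary weight on the mass shell in (\ref{flatprod}).

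To write the charges, put $\hat y_j=q^{-J/2}y_j$ and $A_j=q^{-1/2}A(\hat y_j)$. By (\ref{adj}), $A_j^*=q^{1/2}B(\hat y_j)$. We choose the ten hermitian generators
\begin{gather}
P_0=\eta H\,,\qquad P_j=-i\eta(A_j-A_j^*)\,,\qquad M_1+iM_2=L\,,\qquad M_3=J\,,\nonumber\\
N_j=A_j+A_j^*+\frac1{2\kappa}\,\epsilon_{jab}(P_aM_b+M_bP_a)\,.\label{ten}
\end{gather}
The last term in $N_j$ will put the flat limit in the bicrossproduct basis. By (\ref{Q}), \emph{their conserved charges are}
\begin{gather}
Q_{P_0}=\frac\eta2\sum_{\nu,l}|\nu|\,Z_{\nu,l}\,(Y_{\nu,l}|Y_{\nu,l})\,,\qquad
Q_{M_j}=\frac12\sum_{\nu,l}\sgn(\nu)\,Z_{\nu,l}\,(Y_{\nu,l}|M_jY_{\nu,l})\,,\nonumber\\
Q_{P_j}=2\eta\,{\rm Im}\,Q_{A_j}\,,\qquad
Q_{N_j}=2\,{\rm Re}\,Q_{A_j}+\frac1{2\kappa}\,\epsilon_{jab}\,{\rm Re}(P_a\Phi,M_b\Phi)\,,\label{charges}
\end{gather}
where (\ref{amp}) gives
\[
Q_{A_j}=\frac12\sum_{\nu,l}\sgn(\nu)\,q^{-\lambda}Z_{\nu,l}\,
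\Big(Y_{\nu,l}\,\Big|\,[\lambda+1](\hat y_jY_{\nu+1,l+1})_\dn+\xi_{\nu+1,l-1}(\hat y_jY_{\nu+1,l-1})_\up\Big)\,.
\]
The energy is positive for $\Phi\neq0$, and the Poisson brackets are given by (\ref{PB}). This proves (iii).

\subsection{The flat limit}
Fix $\kappa$ and $m=2\kappa\sinh(\mu/2\kappa)$ with $\mu\ge0$, and let $\eta\to0$. Then $\eta E_0\to\mu$ by (\ref{mass}). On the flat mass shell $|\omega|\ge\mu$ and $|\vec p\,|=p(\omega)$, with
\[
p(\omega)^2=\kappa^2\big(1-e^{-(\omega-\mu)/\kappa}\big)\big(1-e^{-(\omega+\mu)/\kappa}\big)\,.
\]
We consider wave packets $\tilde\Phi=\sum_l\varphi_l(\omega;\vec p/p)$ with finitely many $l$. Each $\varphi_l$ is a harmonic polynomial of degree $l$, smooth in $\omega$ and with compact support in $|\omega|>\mu$. Such packets are dense among the square integrable functions on the shell.

The partial wave expansion turns (\ref{flatfield}) into $\Phi=\int d\omega\,F(\omega;\vec x)\,e^{-i\omega t}$, with
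\begin{equation}\label{partial}
F=\sum_l{}_0F_1\big(\lambda+1;-\tfrac14p^2r^2\big)\,U_l(\omega;\vec x)\,,\qquad
U_l=\frac{i^l\,e^{-\omega/\kappa}(p/2)^{l+1}}{4\pi^{3/2}\,\Gamma(\lambda+1)}\,\varphi_l\,.
\end{equation}
Similarly, (\ref{flatprod}) becomes
\begin{equation}\label{zeta}
(\Phi,\Phi')_\kappa=\sum_l\int d\omega\,\sgn(\omega)\,\zeta_l(\omega)\,(U_l|U'_l)\,,\qquad
\zeta_l=8\pi\,\Gamma(\lambda+1)^2\,e^{\omega/\kappa}\Big(\frac2p\Big)^{2\lambda}\,,
\end{equation}
where $(\cdot|\cdot)$ is now the product defined by the average over the unit sphere.

We identify the spaces $\mathcal H_l$ for different $q$ through the basis $(L^*)^jy_+^l$. In this basis the rotations, the maps $(y\,\cdot)_\up$ and $(y\,\cdot)_\dn$, and $(\cdot|\cdot)$ are smooth at $q=1$. Indeed, the matrix expressing the vectors $s^k(L^*)^jy_+^l$ through ordered monomials is a Laurent polynomial in $q$, and it is invertible at $q=1$. To the packet $\Phi$ we associate the exact solution $\Phi_\eta\in\mathcal S$ with amplitudes
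\begin{equation}
Y_{\nu,l}=2\eta\,U_l(\eta\nu;\vec y/\eta)\,.
\end{equation}
The factor $2\eta$ is the spacing of the frequencies at fixed $l$.

Consider first the fields. The spin $l$ part of $\Phi_\eta$ samples, at the allowed frequencies, the corresponding term of
\[
F_\eta(\omega;\vec x)=\sum_lf_{\omega/\eta,l}(\eta^2r^2)\,U_l(\omega;\vec x)\,.
\]
By (\ref{f}), the ratio of the coefficients of $r^{2k+2}$ and $r^{2k}$ tends to $-p^2/(4(k+1)(k+\lambda+1))$. Each Taylor coefficient of $F_\eta$ thus tends to that of $F$, uniformly in $\omega$ and together with its $\omega$-derivatives. Moreover $w^\nu e^{i\omega t}\to1$ at fixed $r$, because $|\log W_\nu(s)|\le|[\nu]|\,s=O(\eta)$.

Next consider the product. Log-convexity of $\tilde\Gamma$ gives, for $x>1$,
\[
[x-1]^\lambda\le\frac{\tilde\Gamma(x+\lambda)}{\tilde\Gamma(x)}\le[x+\lambda]^\lambda\,.
\]
On the positive frequency part of the support, $4\eta^2[n][n+E_0]\to p^2$ uniformly, and bounded shifts of the arguments do not change this limit. Hence $\eta^{-2\lambda}R_{n,l}\to(2/p)^{2\lambda}$. Also $G_l\to\Gamma(\lambda+1)^2$, and $\kappa(1-q^2)/\eta\to2$. Therefore
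\begin{equation}\label{Zlim}
2\eta^{1-2l}Z_{\nu,l}-\zeta_l(\eta\nu)\longrightarrow0
\end{equation}
uniformly. The same holds at negative frequency, because $\zeta_l(-\omega)=e^{-2(\lambda+1)\omega/\kappa}\zeta_l(\omega)$ agrees with (\ref{Z}). Up to an error that tends to zero, (\ref{product}) is then a Riemann sum for (\ref{zeta}).

It remains to take the limit of the generators. For $P_0$ and $M_j$ it is immediate. For the others we use the commutative identities
\[
\tfrac12\partial_j(r^{2k}U)=(k+\lambda)r^{2k}(x_jU)_\dn+k\,r^{2k-2}(x_jU)_\up\,,\qquad
\nabla^2(r^{2k}U)=4k(k+\lambda)r^{2k-2}U\,.
\]
Rewriting (\ref{Aact}) and (\ref{Bact}) in the variables $x_j=y_j/\eta$, we find, for each Taylor coefficient,
\begin{align*}
(A_jF_\eta)(\omega)&=\eta^{-1}\mathcal D_jF_\eta(\omega+\eta)\,,\\
(A_j^*F_\eta)(\omega)&=-\eta^{-1}\mathcal D'_jF_\eta(\omega-\eta)+\frac\kappa2\big(1-e^{-2\omega/\kappa}\big)x_jF_\eta(\omega)+O(\eta)\,.
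\end{align*}
The operators appearing here are
\begin{align*}
\mathcal D_j\,r^{2k}U&=q^{1/2-2k-l}\big\{[k+\lambda]\,r^{2k}(\hat x_jU)_\dn+[k]\,r^{2k-2}(\hat x_jU)_\up\big\}\,,\\
\mathcal D'_j\,r^{2k}U&=q^{3/2-l}[k+\lambda]\,r^{2k}(\hat x_jU)_\dn+q^{5/2+l}[k]\,r^{2k-2}(\hat x_jU)_\up\,,
\end{align*}
with $\hat x_j=\hat y_j/\eta$. Both tend to $\frac12\partial_j$, so $P_j\to-i\partial_j$. In $A_j+A_j^*$ the terms of order $1/\eta$ cancel. The shifts in $\omega$ leave $\partial_\omega\partial_j$, and the powers of $q$ leave
\begin{align*}
\frac{\mathcal D_j-\mathcal D'_j}{\eta}\,r^{2k}U\longrightarrow{}&
\frac1\kappa\Big\{(2k+1)(k+\lambda)\,r^{2k}(x_jU)_\dn+k(2k+2\lambda+1)\,r^{2k-2}(x_jU)_\up\Big\}\\
={}&\frac{x_j\nabla^2+\partial_j}{2\kappa}\,r^{2k}U\,.
\end{align*}
The last term of (\ref{ten}) tends to $\kappa^{-1}\big((\vec x\cdot\nabla+1)\partial_j-x_j\nabla^2\big)$. Altogether,
\begin{equation}
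N_j\longrightarrow\partial_\omega\partial_j+x_j\Big(\frac\kappa2\big(1-e^{-2\omega/\kappa}\big)-\frac{\nabla^2}{2\kappa}\Big)+\frac1\kappa\Big(\vec x\cdot\nabla+\frac32\Big)\partial_j\,.
\end{equation}
The substitutions $\partial_j\to ip_j$ and $x_j\to i\partial/\partial p_j$ turn this into (\ref{flatN}). The vector field in (\ref{flatN}) annihilates $C_\kappa$, so it passes through the delta function in (\ref{flatfield}).

For each generator $X$ in (\ref{ten}), the amplitudes of $X\Phi_\eta$ are obtained by sampling the $k=0$ terms of $XF_\eta$. We have just shown that these terms converge uniformly to the amplitudes $U_l$ of $X\Phi$. For small $\eta$ their supports stay in a fixed compact subset of $|\omega|>\mu$, and only finitely many spins occur. With (\ref{Zlim}) we conclude that, \emph{for all ten generators,}
\begin{equation}
\lim_{\eta\to0}(\Phi_\eta,\Phi'_\eta)=(\Phi,\Phi')_\kappa\,,\qquad
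\lim_{\eta\to0}Q_X(\Phi_\eta)=\tfrac12(\Phi,X\Phi)_\kappa\,.
\end{equation}
The brackets ${\rm Im}(X\Phi_\eta,X'\Phi_\eta)$ converge for the same reason. In particular,
\begin{equation}
\lim_{\eta\to0}Q_{P_\mu}(\Phi_\eta)=\int\frac{d^4p}{2(2\pi)^3}\,\delta(C_\kappa-m^2)\,\sgn(p_0)\,p_\mu\,|\tilde\Phi(p)|^2\,.
\end{equation}
At $m=0$ these are the charges of \cite{AM}, with the same normalization. This proves (iv).

\section{Conclusions}
We have extended the symplectic construction of Hopf algebra Noether charges to a curved non-commutative space-time in $3+1$ dimensions, with no expansion in $1/\kappa$ or in the curvature. The symplectic product comes from the action, and the symmetry determines it up to two constants. The normal frequencies keep the form $\pm\eta(E_0+l+2n)$. The deformation appears in the relation between $E_0$ and the mass, in the radial profiles, and in the weights $Z_{\nu,l}$. The flat product and charges, with both signs of the frequency, are limits of the curved ones.

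The analysis covers free complex fields and, as in \cite{AM}, real frequencies. It does not cover interactions. Nor does it cover a positive cosmological constant, for which $\eta$ is imaginary and the real structure used here is not available.

\begin{thebibliography}{99}
\bibitem{LNR} J.~Lukierski, H.~Ruegg, A.~Nowicki and V.~N.~Tolstoy, Phys. Lett. B {\bf 264}, 331 (1991); J.~Lukierski, A.~Nowicki and H.~Ruegg, Phys. Lett. B {\bf 293}, 344 (1992).
\bibitem{MR} S.~Majid and H.~Ruegg, Phys. Lett. B {\bf 334}, 348 (1994).
\bibitem{knoeth} A.~Agostini, G.~Amelino-Camelia, M.~Arzano, A.~Marcian\`o and R.~A.~Tacchi, arXiv:hep-th/0607221.
\bibitem{AM} M.~Arzano and A.~Marcian\`o, ``Symplectic geometry and Noether charges for Hopf algebra space-time symmetries'', arXiv:hep-th/0701268.
\bibitem{nopure} G.~Amelino-Camelia, G.~Gubitosi, A.~Marcian\`o, P.~Martinetti and F.~Mercati, arXiv:0707.1863.
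\bibitem{FKN} L.~Freidel, J.~Kowalski-Glikman and S.~Nowak, arXiv:0706.3658.
\bibitem{BKW} A.~Bevilacqua, J.~Kowalski-Glikman and W.~Wi\'slicki, arXiv:2201.10191.
\bibitem{Adach} T.~Adach, A.~Bevilacqua, J.~Kowalski-Glikman and G.~Rosati, arXiv:2507.16187.
\bibitem{BGH} A.~Ballesteros, I.~Gutierrez-Sagredo and F.~J.~Herranz, ``The $\kappa$-(A)dS noncommutative spacetime'', arXiv:1905.12358.
\bibitem{roots} M.~Flato, L.~K.~Hadjiivanov and I.~T.~Todorov, Found. Phys. {\bf 23}, 571 (1993); V.~K.~Dobrev and P.~J.~Moylan, Phys. Lett. B {\bf 315}, 292 (1993); H.~Steinacker, arXiv:hep-th/9910037.
\bibitem{Bershtein} O.~Bershtein, arXiv:1612.09412.
\bibitem{fuzzy} B.~Brki\'c {\it et al.}, ``QFT on fuzzy AdS spaces: classical limit and boundary correlation functions'', arXiv:2502.17595.
\bibitem{BF} P.~Breitenlohner and D.~Z.~Freedman, Ann. Phys. {\bf 144}, 249 (1982). For modes and symplectic structures on commutative AdS see also M.~Dohse, arXiv:1212.2945.
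\bibitem{CW} C.~Crnkovi\'c and E.~Witten, in {\it Three Hundred Years of Gravitation}, edited by S.~W.~Hawking and W.~Israel (Cambridge University Press, 1987).
\bibitem{Witten} E.~Witten, Nucl. Phys. B {\bf 276}, 291 (1986).
\bibitem{BEF} V.~Bernardes, T.~Erler and A.~H.~F{\i}rat, ``Covariant phase space and $L_\infty$ algebras'', arXiv:2506.20706.
\bibitem{FRT} N.~Yu.~Reshetikhin, L.~A.~Takhtadzhyan and L.~D.~Faddeev, Leningrad Math. J. {\bf 1}, 193 (1990).
\bibitem{harm} N.~Z.~Iorgov and A.~U.~Klimyk, arXiv:math/0302119. For invariant integration on quantum Euclidean space see H.~Steinacker, arXiv:q-alg/9506020.
\bibitem{GR} G.~Gasper and M.~Rahman, {\it Basic Hypergeometric Series}, 2nd ed. (Cambridge University Press, 2004).
\bibitem{Askey} R.~Askey, ``Ramanujan's extensions of the gamma and beta functions'', Amer. Math. Monthly {\bf 87}, 346 (1980).
\end{thebibliography}
\end{document}
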